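# Design-based efficiency bounds for cluster rerandomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rerandomization gives up randomness in exchange for precision. We determine, to first order, the best exchange that any design can make. We measure the randomness given up by the Kullback–Leibler divergence $R$ from complete randomization, which equals $\log(1/\alpha)$ for a balance criterion with acceptance probability $\alpha$. For $M$ clusters with bounded outcomes and $R=o(M)$, the best attainable error distributions of the Horvitz–Thompson estimator are those of a Gaussian model with the same budget, simultaneously over outcomes and coverage levels. The number of covariates and the form of the criterion are unrestricted, and the range of $R$ is sharp. The main tool compares Bernoulli and Gaussian probabilities of symmetric convex sets, however small these probabilities are. For mean squared error the bound is an explicit log-determinant inequality, and we attain it with a polynomial-time design that admits Wald intervals. With graded prior knowledge on the covariates, the minimax variance and error quantiles follow a water-filling rule. With sparse prior knowledge, the design that minimizes variance does not minimize the error quantiles.

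**Key words**: cluster randomization; constrained randomization; efficiency bound; relative entropy; small-ball probability

## 1. Introduction

A cluster-randomized experiment often has more baseline information than it can balance. Rerandomization (Morgan and Rubin, 2012), called constrained randomization in public health (Li et al., 2016), keeps only the assignments that pass a balance criterion. The fraction $\alpha$ that is kept is the price of the design. It governs the number of draws, the size of the reference set for randomization tests, and the exposure to unanticipated outcomes (Banerjee et al., 2020). An experimenter therefore needs to know how much precision a given $\alpha$ can buy, and how to spend it when some covariates are believed to matter more than others.

Lu et al. (2023) extended the asymptotic theory of Li et al. (2018) to cluster experiments. They showed that, for orthogonalized covariates and small $\alpha$, an optimally weighted Euclidean distance gives a smaller variance than the tiers of Morgan and Rubin (2015). Liu et al. (2023) found the criterion with the smallest prior-averaged asymptotic variance, and Schindl and Branson (2024) optimized over quadratic forms. Zhong and Rubin (2024) proved a complete class theorem for finitely many imbalance measures. These works compare criteria through variances or mean imbalances, and their asymptotic calculations keep the number of covariates fixed. Wang and Li (2022) let that number grow for the Mahalanobis distance. Their Berry–Esseen argument needs $\alpha$ to exceed the normal approximation error, so it reaches ideal precision only with $o(\log M)$ covariates, where $M$ is the number of randomized units. None of these results says what is achievable with many covariates, where useful values of $\alpha$ are exponentially small, or which designs give the most concentrated errors.

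We answer these questions for all designs that give up $o(M)$ nats of entropy. First, we reduce the problem to a Gaussian one, for all bounded outcomes and all coverage levels at once. Second, we solve the Gaussian problem for mean squared error and construct a design that attains the solution and supports normal inference. Third, we derive optimal designs under two kinds of prior knowledge. The results allow unequal arms and any number of covariates.

Our design resembles the self-balancing walk of Alweiss et al. (2021), and its covariance has the ridge form of the bound for the Gram–Schmidt walk (Harshaw et al., 2024). The new property is that it loses the least possible entropy. In discrepancy theory, Akbas and Sra (2026) and Ercan (2026) bound the number or the entropy of balanced signings from below. Here we need two-sided bounds with the exact leading constant.

We write $\|\cdot\|$, $\|\cdot\|_\infty$ and $\|\cdot\|_{\rm F}$ for the Euclidean, maximum and Frobenius norms, and $\preceq$ for the positive semidefinite order. Let $\Phi$ be the standard normal distribution function, $\operatorname{KL}$ the Kullback–Leibler divergence, and $\operatorname{var}_{\rm f}$ the finite-population variance. A vector is centered if its entries sum to zero. The proportions assigned to the two arms are at least a constant $e_*>0$, and $C$ denotes constants that depend only on $e_*$. The appendix contains all proofs.

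## 2. Notation and review for cluster-randomized experiments

We use the setting of Lu et al. (2023). Cluster $i$ contains $n_i$ of the $N$ units and has treatment indicator $Z_i$. Exactly $M_1=e_1M$ of the $M$ clusters are treated, and $e_0=1-e_1$. The potential outcomes $Y_{ij}(l)$, $l=0,1$, are fixed, with means $\bar Y(l)$. The target is $\tau=\bar Y(1)-\bar Y(0)$. Let $\tilde Y_{i\cdot}(l)=\sum_jY_{ij}(l)M/N$ be the scaled cluster totals and $\tilde Y_{i\cdot}$ their observed values. The Horvitz–Thompson estimator $\hat\tau_{\rm ht}$ is the difference between the arm means of $\tilde Y_{i\cdot}$.

Put $s=(e_1e_0)^{1/2}$ and $z_i=(Z_i-e_1)/s$. Then
$$
\hat\tau_{\rm ht}-\tau=\frac{y^\top z}{sM},\qquad y_i=e_0\{\tilde Y_{i\cdot}(1)-\bar Y(1)\}+e_1\{\tilde Y_{i\cdot}(0)-\bar Y(0)\}. \tag{1}
$$
We call the centered vector $y$ the outcome. A regression adjustment with fixed coefficients only changes $y$.

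A *design* $\nu$ is any distribution on the assignments with $M_1$ treated clusters. It may depend in any way on individual- and cluster-level covariates. Let $P$ denote complete randomization. The *cost* of $\nu$ is $\operatorname{KL}(\nu\|P)$, the entropy that it loses relative to $P$.

A *rerandomization rule* draws from $P$ until a draw is accepted, possibly using auxiliary randomness. A design arises from a rule with acceptance probability $\alpha$ if and only if $\nu\le P/\alpha$. Its cost is then at most $\log(1/\alpha)$, with equality for a deterministic criterion. Lower bounds in terms of cost therefore apply to every rerandomization rule.

Write $\operatorname{mse}_\nu(y)=E_\nu(y^\top z)^2$. Under $P$ this equals $\|y\|^2M/(M-1)$, so we normalize the outcomes to lie in
$$
\mathcal Y_\delta=\{y\in\mathbb R^M:\ y\text{ is centered},\ \|y\|\le1,\ \|y\|_\infty\le\delta\},\qquad \delta\ge M^{-1/2}.
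$$
For a budget $R>0$, our error bounds depend only on
$$
\eta=\delta^2(1+R).
$$
Bounded scaled totals with $\operatorname{var}_{\rm f}(y)$ bounded away from zero give $\delta=O(M^{-1/2})$, and then $\eta\to0$ means $R=o(M)$. For fixed $R$, it is the usual Lindeberg condition.

## 3. Reduction of all designs to a Gaussian model

### 3.1. The reduction

In the Gaussian model, $z$ is replaced by $g\in\mathbb R^M$ and $P$ by $G=\mathcal N(0,I_M)$. Any law $\mu$ of $g$ is allowed, at cost $\operatorname{KL}(\mu\|G)$.

**Theorem 1.** *The following hold with $\epsilon=C\eta^{1/30}$.*

*(i) For every design $\nu$ of cost at most $R$, there is a law $\mu$ of cost at most $R$ such that, for all $y\in\mathcal Y_\delta$ and $r\ge0$,*
$$
\mu(|y^\top g|\le r+\epsilon)\ge\nu(|y^\top z|\le r)-\epsilon,\qquad \mu(|y^\top g|\le r)\ge G(|y^\top g|\le r).
$$

*(ii) For every law $\mu$ of cost at most $R$, there is a design $\nu$ of cost at most $R$ such that, for all $y\in\mathcal Y_\delta$ and $r\ge0$,*
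$$
\nu(|y^\top z|\le r+\epsilon)\ge\mu(|y^\top g|\le r)-\epsilon .
$$

Part (i) is an efficiency bound, and part (ii) says that the bound is attained. Each part supplies one distribution that works for all outcomes and all $r$. Consequently, as $\eta\to0$, the two models have the same optimal Bayes and minimax risks over any subset of $\mathcal Y_\delta$, for any bounded Lipschitz loss that is nondecreasing in the absolute error. Covariates do not appear in the theorem. They enter only by telling the experimenter which outcomes are plausible.

A design can be much worse than complete randomization for outcomes that it did not anticipate. Applying (i) and then (ii) shows that this risk can be removed at no cost.

**Corollary 1.** *For every design $\nu$ of cost at most $R$, there is a design $\nu'$ of cost at most $R$ such that, for all $y\in\mathcal Y_\delta$ and $r\ge0$,*
$$
\nu'(|y^\top z|\le r+2\epsilon)\ge\max\{\nu(|y^\top z|\le r),\ G(|y^\top g|\le r)\}-2\epsilon .
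$$

The range $R=o(M)$ cannot be enlarged.

**Proposition 1.** *Let $e_1=1/2$, $c>0$, $R=cM$ and $\delta=M^{-1/2}$. There is a fixed $\epsilon>0$ for which the conclusion of Theorem 1(i) fails for infinitely many $M$.*

### 3.2. A comparison of small probabilities

Theorem 1 involves events far rarer than the error of any Berry–Esseen bound. It rests on the following comparison on the logarithmic scale. Let $\xi_1,\ldots,\xi_M$ be independent Bernoulli$(e_1)$ variables, standardized to mean zero and variance one.

**Theorem 2.** *Let $L$ be a $K\times M$ matrix whose columns have squared norms at most $a\le1$. Let $g\sim G$, and let $w\sim\mathcal N(0,I_K)$ be independent of $\xi$ and $g$. For every convex set $S=-S\subset\mathbb R^K$ with nonempty interior,*
$$
\left|\log\frac{\operatorname{pr}(L\xi+w\in S)}{\operatorname{pr}(Lg+w\in S)}\right|\le Ca^{1/4}\big(K+\|L\|_{\rm F}^2\big).
$$

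The bound does not depend on $S$, and it needs no condition on the singular values of $L$. No such bound holds for arbitrary sets, because $L\xi$ is bounded and $Lg$ is not. Symmetry and convexity keep the conditional distribution given $S$ away from the region where the Bernoulli and Gaussian tails differ.

## 4. The frontier for mean squared error

### 4.1. The bound

For a positive definite matrix $\Sigma$, the cost of $\mathcal N(0,\Sigma)$ is
$$
\mathcal R(\Sigma)=\tfrac12(\operatorname{tr}\Sigma-M-\log\det\Sigma).
$$
This is the sum of $\kappa(\sigma)=(\sigma-1-\log\sigma)/2$ over the eigenvalues $\sigma$ of $\Sigma$. For $A\succeq0$,
$$
\mathcal R(\Sigma)+\tfrac12\operatorname{tr}(A\Sigma)\ge\tfrac12\log\det(I+A), \tag{2}
$$
with equality at $\Sigma=(I+A)^{-1}$. Every design obeys almost the same inequality.

**Proposition 2.** *If $A\succeq0$ has centered columns and $\max_iA_{ii}\le a\le1$, then every design $\nu$ satisfies*
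$$
\operatorname{KL}(\nu\|P)+\tfrac12E_\nu(z^\top Az)\ge\tfrac12\log\det(I+A)-C(a^{1/2}+M^{-1/2})\operatorname{tr}A .
$$

**Theorem 3.** *(i) For every design $\nu$ of cost at most $R$, there is $A\succeq0$ with $\max_iA_{ii}\le\eta^{2/3}$ such that $\Sigma=(I+A)^{-1}$ satisfies $\mathcal R(\Sigma)\le R$ and*
$$
y^\top\Sigma y\le\operatorname{mse}_\nu(y)+C\eta^{1/3}\qquad(y\in\mathcal Y_\delta).
$$

*(ii) For every positive definite $\Sigma$ with $\mathcal R(\Sigma)\le R$, there is a design $\nu$ of cost at most $R$ with*
$$
\operatorname{mse}_\nu(y)\le y^\top\Sigma y+C\eta^{1/6}\qquad(y\in\mathcal Y_\delta).
$$

For example, take a prior on $\mathcal Y_\delta$ with a nonzero second-moment matrix whose eigenvalues are $\lambda_k$. By Theorem 3 and (2), the smallest Bayes risk over all designs of cost at most $R$ is
$$
\sum_k\frac{\lambda_k}{1+t\lambda_k}+O(\eta^{1/6}),\qquad\text{where }\ \sum_k\kappa\Big(\frac1{1+t\lambda_k}\Big)=R,\quad t>0 .
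$$

### 4.2. A design that attains the bound

Fix $A\succeq0$ with $\max_iA_{ii}\le a\le1$. Write the Cholesky factorization of $\Sigma=(I+A)^{-1}$ as $U\Delta U^\top$, where $\Delta$ is diagonal and $T=U-I$ is strictly lower triangular. Put $\rho=e_*/2$. The design $\nu_A$ makes a preliminary Bernoulli draw and then corrects it.

1. Draw independent uniform variables $W_1,\ldots,W_M$ on $(0,1)$, and set $\xi_i=\{1(W_i\le e_1)-e_1\}/s$.
2. Compute $d=T\xi$ and $m_i=\rho\{\sin(d_i/\rho)-E\sin(d_i/\rho)\}$.
3. Treat cluster $i$ if $W_i\le e_1+sm_i$.
4. If one arm is too large, move a simple random sample of its clusters to the other arm, so that $M_1$ clusters are treated.

The expectation in step 2 is the imaginary part of a product of two-point characteristic functions. After the factorization, a draw takes $O(M^2)$ operations.

**Theorem 4.** *(i) The cost of $\nu_A$ is at most $(1+Ca^{1/2})\mathcal R(\Sigma)$. For every centered $y$,*
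$$
|\operatorname{mse}_{\nu_A}(y)-y^\top\Sigma y|\le C(a^{1/4}+M^{-1/4})\|y\|^2 .
$$

*(ii) For $0<p\le1/2$, there is a rerandomization rule whose design is at most $\nu_A/(1-p)$ and whose acceptance probability satisfies*
$$
\log(1/\alpha)\le\mathcal R(\Sigma)+1+C\{\mathcal R(\Sigma)^{1/2}+a^{1/2}\mathcal R(\Sigma)\}/p .
$$

Thus, for large budgets, the frontier is the same whether we constrain the entropy or the acceptance probability. The rule in (ii) can be sampled without making $1/\alpha$ draws: the proof only discards runs of steps 1–3 that fall in an event of probability at most $p$.

### 4.3. Inference

Let $V(\Sigma)=y^\top\Sigma y/(e_1e_0M)$, with $y$ as in (1). Let $\hat Y_l$ and $\hat S_l^2$ be the sample mean and variance of $\tilde Y_{i\cdot}$ in arm $l$. Put $\hat y_i=(e_0/e_1)(\tilde Y_{i\cdot}-\hat Y_1)$ for treated clusters and $\hat y_i=(e_1/e_0)(\tilde Y_{i\cdot}-\hat Y_0)$ for controls. Define
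$$
\hat V=\hat S_1^2/e_1+\hat S_0^2/e_0-\hat y^\top(I-\Sigma)\hat y/(e_1e_0M).
$$

**Theorem 5.** *Assume Condition 1 in the appendix and $a\to0$. Under $\nu_A$, or under the rule in Theorem 4(ii) with $p\to0$,*
$$
\{M/V(\Sigma)\}^{1/2}(\hat\tau_{\rm ht}-\tau)\to\mathcal N(0,1)\ \text{ in distribution},
$$
$$
\hat V=V(\Sigma)+\operatorname{var}_{\rm f}\{\tilde Y(1)-\tilde Y(0)\}+o_{\rm p}(1).
$$

The Wald interval based on $\hat V/M$ is therefore asymptotically conservative. It is asymptotically exact when the effects on the scaled totals are constant.

**Remark 1.** Let $\tilde\omega_i=n_iM/N$, and suppose that $\max_i(\tilde\omega_i-1)^2/M\to0$. The normal limit also holds for the Hajek estimator, the difference in unit-level means. For this, replace $\tilde Y_{i\cdot}(l)-\bar Y(l)$ by $\tilde Y_{i\cdot}(l)-\tilde\omega_i\bar Y(l)$ in (1) and in Condition 1.

## 5. Optimal designs with prior knowledge on the covariates

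Let $x_1,\ldots,x_K\in\mathbb R^M$ be centered orthonormal covariates, such as orthogonalized cluster sizes and scaled cluster totals.

### 5.1. Graded importance

Let $\lambda_k\in(0,1]$ measure the importance of covariate $k$, and consider the outcomes
$$
\mathcal E=\Big\{\sum_k\beta_kx_k:\ \sum_k\beta_k^2/\lambda_k\le1\Big\}.
$$
The covariates may span all centered vectors, so this need not be a low-dimensional model. Define the level $v$, and the largest leverage $h$ of the covariates above that level, by
$$
\sum_k\kappa\{\min(1,v/\lambda_k)\}=R,\qquad h=\max_i\sum_{k:\lambda_k>v}x_{ki}^2 .
$$

**Corollary 2.** *Suppose that $R\to\infty$, $h\to0$ and $\liminf v>0$.*

*(i) The minimum of $\max_{y\in\mathcal E}\operatorname{mse}_\nu(y)$ is $v+o(1)$, both over designs of cost at most $R$ and over rerandomization rules with $\alpha\ge e^{-R}$.*

*(ii) Fix $c>0$. For every sequence of rules with $\alpha\ge e^{-R}$, there are outcomes $y\in\mathcal E$ with $\|y\|_\infty\to0$ and*
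$$
\liminf\operatorname{pr}(|y^\top z|>cv^{1/2})\ge2\Phi(-c).
$$
*For one sequence of such rules, the limit superior is at most $2\Phi(-c)$ along all $y\in\mathcal E$ with $\|y\|_\infty\to0$.*

The optimal design ignores the covariates with $\lambda_k\le v$ and multiplies the imbalance variance of each other covariate by $v/\lambda_k$. This parallels the minimax filtering solution of Pinsker (1980). With $K$ equally important covariates, reducing the variance to a fraction $v$ requires $\log(1/\alpha)\ge\{1-o(1)\}K\kappa(v)$. The exponential price in the number of covariates is thus unavoidable for every criterion.

### 5.2. Sparse importance

Suppose instead that one covariate drives the outcome, and the experimenter does not know which one. Write $\operatorname{KL}(q\|q_0)$ for the divergence between two Bernoulli laws.

**Corollary 3.** *Suppose that $x_1,\ldots,x_K\in\mathcal Y_\delta$ and $K\delta^2\to0$. Fix $r>0$, $q_0=2\Phi(r)-1$ and $q\in(q_0,1)$, and let $R=K\operatorname{KL}(q\|q_0)$. Then*
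$$
\sup_{\nu:\ \operatorname{KL}(\nu\|P)\le R}\ \min_k\ \nu(|x_k^\top z|\le r)\to q .
$$

The optimal Gaussian law multiplies the density of $G$ by a fixed factor for each covariate whose imbalance exceeds $r$. It counts failed balance checks, and is not based on a quadratic form.

**Remark 2.** Our results have three limitations. They concern the estimator (1), not regression adjustment with estimated coefficients. Theorem 1 constrains entropy and is not constructive; our explicit designs and the matching statements for acceptance probabilities are those of Section 4 and Corollary 2. Finally, the exponents in the error bounds are crude and give no useful guarantee with few clusters.

## 6. Numeric examples

The following values are computed from closed forms in the Gaussian model. Consider the rule that accepts an assignment when each of $K$ orthogonal covariates passes a two-sided balance test at level $1-q$. Its cost is $K\log(1/q)$. The table compares its variance for a linear outcome with the minimax value, which solves $\kappa(v)=\log(1/q)$. Both are relative to complete randomization.

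| Level of each test | Separate tests | Minimax value at equal cost |
|---|---|---|
| 0.01 | 0.925 | 0.813 |
| 0.05 | 0.759 | 0.613 |
| 0.20 | 0.438 | 0.326 |
| 0.50 | 0.143 | 0.102 |

Error quantiles can favor a different design. In Corollary 3, take $r=1$ and $q=0.95$, so that $R=0.222K$. The optimal 95% quantile of the absolute error is then 1. The variance-optimal law at the same cost has normal errors with variance 0.328, so its 95% quantile is 1.12. It needs a cost of $0.303K$ to bring that quantile down to 1.

## Appendix. Proofs

### A.1. Regularity conditions and standard facts

Only Theorem 5 and Remark 1 use the following condition.

**Condition 1.** As $M\to\infty$, $\liminf V(\Sigma)>0$. For $l=0,1$, the variance $\operatorname{var}_{\rm f}\{\tilde Y(l)\}$ is bounded and $\max_i\{\tilde Y_{i\cdot}(l)-\bar Y(l)\}^2/M\to0$.

We use the Azuma–Hoeffding, Efron–Stein and data-processing inequalities, and the following facts.

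**(F1)** $\operatorname{KL}(\nu\|Q)\ge E_\nu f-\log E_Qe^f$, with equality when $d\nu/dQ\propto e^f$.

**(F2)** Let $\mu$ have density proportional to $e^{-J}$ on a convex set, with $\nabla^2J\succeq I/c$. Then $\operatorname{var}_\mu f\le cE_\mu\|\nabla f\|^2$ (Brascamp and Lieb, 1976), and $\operatorname{KL}(\mu'\|\mu)\le(c/2)E_{\mu'}\|\nabla\log(d\mu'/d\mu)\|^2$ (Bakry and Émery, 1985).

**(F3)** A log-concave random variable $X$ with mean zero satisfies $EX^4\le C(EX^2)^2$ (Borell, 1974).

**(F4)** If $d\mu/dG$ is even and log-concave, then $\mu(|y^\top g|\le r)\ge G(|y^\top g|\le r)$ for all $y$ and $r$ (Khatri, 1967; Šidák, 1967, applied to the level sets of the density).

**(F5)** Let $F$ be affine in each argument on $\mathcal X\times\Pi$, where $\mathcal X$ is compact and convex, $\Pi$ is convex, and $F$ is continuous in the first argument. Then $\max_{\mathcal X}\inf_\Pi F=\inf_\Pi\max_{\mathcal X}F$ (Fan, 1953).

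Let $B$ be the law of $\xi$, and call its support the cube. The law on the support of $\xi_1$ with mean $m$ has likelihood ratio $1+m\xi_1$; denote its divergence by $\psi^*(m)$. Let $\psi(t)=\log Ee^{t\xi_1}$ and $\chi_0(t)=\min(|t|^3,t^2)$. By (F1), Taylor expansion and Hoeffding's lemma,
$$
\psi^*(m)-mt\ge-\psi(t),\qquad\psi(t)\le t^2/2+C\chi_0(t). \tag{3}
$$
Also $\psi^*(m)\le m^2/2+C|m|^3$ for $|m|\le e_*$.

### A.2. Some preliminary results

Use the notation $A,a,\Sigma,U,\Delta,T$ of Section 4.2. Put $b_i=1-\Delta_i$ and $c_j=\sum_iT_{ij}^2$.

**Lemma 1.** *The following hold.*

*(a) $0\le b_i\le A_{ii}/(1+A_{ii})\le1/2$ and $\log\det(I+A)=-\sum_i\log(1-b_i)$.*

*(b) $\sum_jT_{ij}^2\Delta_j\le b_i$, $\sum_jT_{ij}^2\le2A_{ii}$ and $c_j\le A_{jj}$.*

*(c) $\Sigma\preceq UU^\top\preceq(1+a)\Sigma$, so the operator norm of $T$ is at most 3.*

*(d) $\|T\|_{\rm F}^2+\operatorname{tr}(U^\top AU)\le\min\{\operatorname{tr}A,\ \log\det(I+A)+a\operatorname{tr}A\}$.*

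*(e) $\|T\|_{\rm F}^2\le2(1+a)\mathcal R(\Sigma)$.*

*Proof.* Under $\mathcal N(0,\Sigma)$, $\Delta_i$ is the variance of coordinate $i$ given the earlier coordinates. It lies between $1/(1+A_{ii})$, the variance given all other coordinates, and $\Sigma_{ii}\le1$. This gives (a) and (c). The row bounds in (b) follow from $\Sigma_{ii}=\Delta_i+\sum_jT_{ij}^2\Delta_j$ and $\Delta_j\ge1/2$.

The identity $U^\top(I+A)U=\Delta^{-1}$ gives $1+c_j\le\Delta_j^{-1}\le1+A_{jj}$. Taking its trace shows that the left side of (d) equals $\sum_i(\Delta_i^{-1}-1)$, and $t\le\log(1+t)+t^2/2$ for $t\ge0$ finishes (d). Finally, $2\mathcal R(\Sigma)=\sum_j\{\Delta_jc_j+2\kappa(\Delta_j)\}$ gives (e). ∎

The next lemma is the lower bound behind all our results. We bound a quadratic cost by a tangent that depends on the innovations of the design, as in duality for stochastic control (Brown et al., 2010).

Let $\chi$ be the even function with $\chi(0)=\chi'(0)=0$ and $\chi''(t)=C_0\min(|t|,1)$, where $C_0$ is a large constant depending only on $e_*$. Then $\chi\ge C_0\chi_0/6$, $\chi(t)\le C_0|t|^3$ and $|\chi'(t)|\le C_0t^2$. For a $K\times M$ matrix $L$, put
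$$
A=L^\top L,\qquad\Gamma=I_K+LL^\top,\qquad\Psi(\lambda)=\tfrac12\lambda^\top\Gamma\lambda+\sum_i\chi\{(L^\top\lambda)_i\}.
$$
Note that $\det\Gamma=\det(I+A)$.

**Lemma 2.** *If $\max_iA_{ii}\le a\le1$, then for every law $\nu$ on the cube and all $x,\lambda\in\mathbb R^K$,*
$$
\operatorname{KL}(\nu\|B)+\tfrac12E_\nu\|Lz-x\|^2\ge\tfrac12\log\det\Gamma+\lambda^\top x-\Psi(\lambda)-Ca^{1/2}\operatorname{tr}A .
$$

*Proof.* Let $m_i=E_\nu(z_i\mid z_1,\ldots,z_{i-1})$ and $\zeta=z-m$. The chain rule gives $\operatorname{KL}(\nu\|B)=\sum_iE\psi^*(m_i)$. Since $z_i^2=1+(e_0-e_1)z_i/s$, we have $E\zeta_i^2\ge1-CE|m_i|$. Put
$$
u=L^\top\lambda,\qquad t_i=\sum_{j<i}T_{ij}\Delta_j\zeta_j,\qquad\theta=\lambda-LU\Delta\zeta .
$$
We take expectations in $\frac12\|Lz-x\|^2\ge\theta^\top(x-Lz)-\frac12\|\theta\|^2$, using
$$
AU\Delta=U^{-\top}-U\Delta,\qquad \Delta U^\top AU\Delta=\Delta-\Delta U^\top U\Delta .
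$$
The first matrix has diagonal entries $b_i$ and entries $-T_{ij}\Delta_j$ below the diagonal. The second has diagonal entries $\Delta_j-\Delta_j^2(1+c_j)$. The $\zeta_j$ are orthogonal with mean zero, $E(m_i\zeta_j)=0$ for $j\ge i$, and $\sum_j\Delta_j^2c_jE\zeta_j^2=\sum_iEt_i^2$. Hence the left side of the lemma is at least
$$
\lambda^\top x-\tfrac12\|\lambda\|^2+\tfrac12\sum_ib_i(1+b_i)E\zeta_i^2+\sum_iE\{\tfrac12t_i^2+\psi^*(m_i)-m_i(u_i+t_i)\}.
$$
Replace $E\zeta_i^2$ by its lower bound. By (3),
$$
\psi^*(m_i)-m_i(u_i+t_i)-Cb_i|m_i|\ge-\max_\pm\psi(u_i+t_i\pm Cb_i)\ge-\tfrac12(u_i+t_i)^2-C\{\chi_0(u_i)+|t_i|^3+b_i^{3/2}\}.
$$
Here we used $\chi_0(t+t')\le8\chi_0(t)+8|t'|^3$ and $b|t|\le b^{3/2}+\chi_0(t)$ for $0\le b\le1$.

Now $Et_i=0$, and $E|t_i|^3\le Cb_i^{3/2}$ by Azuma's inequality and Lemma 1(b). The terms $Et_i^2$ cancel, leaving the lower bound
$$
\lambda^\top x-\tfrac12\lambda^\top\Gamma\lambda+\tfrac12\sum_ib_i(1+b_i)-C\sum_i\{\chi_0(u_i)+b_i^{3/2}\}.
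$$
To finish, use $b(1+b)\ge-\log(1-b)$ on $[0,1/2]$ and Lemma 1(a), and take $C_0$ large. ∎

We next analyze steps 1–3 of Section 4.2, allowing a random shift. Let $u$ be a log-concave random vector with mean zero, independent of the $W_i$. Assume that $Eu_i^2\le a$ and $\operatorname{var}f(u)\le E\|\nabla f(u)\|^2$ for smooth Lipschitz $f$. The case $u=0$ is allowed. Run steps 1–3 with $d=T\xi+u$, taking the expectation in step 2 over both $\xi$ and $u$. Let $z$ be the standardized output, and $\nu_u$ its conditional law given $u$.

**Lemma 3.** *(a) For every $y\in\mathbb R^M$, $E\{y^\top(z-U\xi-u)\}^2\le Ca^{1/2}\|y\|^2$.*

*(b) $E\operatorname{KL}(\nu_u\|B)\le(\frac12+Ca^{1/2})(\|T\|_{\rm F}^2+E\|u\|^2)$.*

*(c) If $u=0$, then $\ell=\sum_i\log(1+m_iz_i)$ satisfies $\operatorname{pr}(z\in\cdot\,,\ \ell\le t)\le e^tB(\cdot)$ for all $t$, and*
$$
E(\ell-\tfrac12\|T\|_{\rm F}^2)_+\le C(\|T\|_{\rm F}+a^{1/2}\|T\|_{\rm F}^2).
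$$

*Proof.* The variable $m_i$ depends only on $u,W_1,\ldots,W_{i-1}$. It satisfies $|m_i|\le e_*$ and is the conditional mean of $z_i$. Put $\sigma_i^2=Ed_i^2\le3a$. Hoeffding's inequality and (F3) give $E|d_i|^3\le C\sigma_i^3$.

Let $q(t)=\rho\sin(t/\rho)-t$, so that $|q(t)|\le C|t|^3$, $|q'(t)|\le C|t|$ and $|q''|\le C$. Then
$$
m_i=d_i+q(d_i)-Eq(d_i),\qquad|m_i|\le|d_i|+C\sigma_i^3 .
$$

For (a), write $z-U\xi-u=(z-\xi-m)+(m-d)$. The entries of the first term are martingale differences with conditional variances at most $|m_i|/s$. This term therefore contributes at most $Ca^{1/2}\|y\|^2$.

The second term contributes the variance of $f=\sum_iy_iq(d_i)$, which is at most $E\operatorname{var}(f\mid\xi)+E\operatorname{var}(f\mid u)$. The assumption on $u$ bounds the first part by $\sum_iy_i^2Eq'(d_i)^2\le Ca\|y\|^2$. Changing $\xi_j$ changes $f$ by at most
$$
C\Big|\sum_iy_iq'(d_i)T_{ij}\Big|+C\sum_i|y_i|T_{ij}^2 .
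$$
By the Efron–Stein inequality, Cauchy–Schwarz and Lemma 1(b, c), the second part is at most
$$
C\sum_iy_i^2Eq'(d_i)^2+C\sum_jc_j\sum_iy_i^2T_{ij}^2\le Ca\|y\|^2 .
$$

For (b) and (c), condition on $u$. Reweighting the law of $(W_i)$ by $e^{-\ell}$ gives a probability measure under which $z\sim B$, as one checks a coordinate at a time. This proves the first claim in (c). By data processing, it also gives $E\operatorname{KL}(\nu_u\|B)\le E\ell=\sum_iE\psi^*(m_i)$. Moreover,
$$
\psi^*(m_i)\le d_i^2/2+C(|d_i|^3+\sigma_i^3),
$$
which proves (b).

When $u=0$, the martingale $\ell-\sum_i\psi^*(m_i)$ has variance at most $C\sum_iEm_i^2\le C\|T\|_{\rm F}^2$. Also, $\|T\xi\|^2$ has mean $\|T\|_{\rm F}^2$ and variance at most $C\|T^\top T\|_{\rm F}^2\le C\|T\|_{\rm F}^2$. The last display now gives (c). ∎

Finally, we pass between $P$ and $B$ by the coupling of Hájek (1960). Given an assignment $z$ and a target number of treated clusters, move a simple random sample from the oversized arm to obtain $z'$. With target $M_1$, this is step 4 and it maps $B$ to $P$. With an independent Binomial$(M,e_1)$ target, it maps $P$ to $B$. In either direction it does not increase the divergence from the reference law, and it preserves upper bounds on the likelihood ratio. Let $\phi$ be the fraction of the oversized arm that is moved.

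**Lemma 4.** *For centered $y$, we have $y^\top z'=(1-\phi)y^\top z+\varepsilon$, where $E(\varepsilon\mid z,\phi)=0$ and $E(\varepsilon^2\mid z,\phi)\le C\phi\|y\|^2$. In the direction from $P$ to $B$, $E\phi\le CM^{-1/2}$. In the other direction, $\phi\le C|\sum_iz_i|/M$, and $E\phi\le C\{(1+R)/M\}^{1/2}$ if the law of $z$ has divergence at most $R$ from $B$.*

*Proof.* The sums of $y_i$ over the treated and control arms are $sy^\top z$ and $-sy^\top z$. The first claim follows from the mean and variance of a simple random sample total. The oversized arm has at least $e_*M$ clusters, which gives the next two bounds. For the last bound, apply (F1) to $f=(\sum_iZ_i-M_1)^2/M$, for which Hoeffding's inequality gives $E_Be^f\le3$. ∎

### A.3. Proof of Theorem 2

Let $p$ and $p_0$ be the densities of $L\xi+w$ and $Lg+w$, and put $J_0(x)=x^\top\Gamma^{-1}x/2$. By (F1),
$$
\begin{aligned}
-\log\{(2\pi)^{K/2}p(x)\}&=\min_\nu\big\{\operatorname{KL}(\nu\|B)+\tfrac12E_\nu\|Lz-x\|^2\big\},\\
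-\log\{(2\pi)^{K/2}p_0(x)\}&=\tfrac12\log\det\Gamma+J_0(x).
\end{aligned} \tag{4}
$$
Let $X$ have the law $\mu_0$ with density proportional to $p_01_S$, and put $u=L^\top\Gamma^{-1}X$. The vector $\Gamma^{-1/2}X$ is symmetric and satisfies (F2) with $c=1$. The matrix $L^\top\Gamma^{-1/2}$ is a contraction. Hence $u$ meets the assumptions of Lemma 3, with
$$
Eu_i^2\le(L^\top\Gamma^{-1}L)_{ii}\le A_{ii},\qquad E\|\Gamma^{-1}X\|^2\le K .
$$

*Lower bound.* Use $\nu_u$ from Lemma 3 in (4) at $x=X$, and average over $X$. Since $Lu-X=-\Gamma^{-1}X$,
$$
Lz-X=LU\xi-\Gamma^{-1}X+L(z-U\xi-u).
$$
Apply Lemma 3(a) to each row of $L$. Together with Lemma 1(d) and Cauchy–Schwarz, this gives
$$
E\|Lz-X\|^2\le\operatorname{tr}(U^\top AU)+E\|\Gamma^{-1}X\|^2+Ca^{1/4}(K+\operatorname{tr}A).
$$
Add half of this to the bound in Lemma 3(b). Using Lemma 1(d) and the identity $\|u\|^2+\|\Gamma^{-1}X\|^2=2J_0(X)$, we obtain
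$$
E\log\{p(X)/p_0(X)\}\ge-Ca^{1/4}(K+\operatorname{tr}A).
$$
The ratio in the theorem equals $E\{p(X)/p_0(X)\}$, so Jensen's inequality proves the lower bound.

*Upper bound.* Let $J(x)=\sup_\lambda\{\lambda^\top x-\Psi(\lambda)\}$. By Lemma 2 and (4), the logarithm of the ratio is at most
$$
Ca^{1/2}\operatorname{tr}A+\log\frac{\int_Se^{-J}}{\int_Se^{-J_0}}=Ca^{1/2}\operatorname{tr}A+E\{J_0(X)-J(X)\}+\operatorname{KL}(\mu_0\|\mu_1),
$$
where $\mu_1$ has density proportional to $e^{-J}1_S$. Choosing $\lambda_0=\Gamma^{-1}X$ in the supremum gives $J_0(X)-J(X)\le\sum_i\chi(u_i)$. By (F3), this has mean at most $Ca^{1/2}\operatorname{tr}A$.

Since $\Gamma\preceq\nabla^2\Psi\preceq(1+C_0)\Gamma$, we have $\nabla^2J\succeq\Gamma^{-1}/(1+C_0)$. Applying (F2) in the coordinates $\Gamma^{-1/2}x$ yields
$$
\operatorname{KL}(\mu_0\|\mu_1)\le CE\|\Gamma^{1/2}(\lambda_0-\lambda_1)\|^2,\qquad\lambda_1=\nabla J(X).
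$$
Now $\nabla\Psi(\lambda_1)=X$ and $\nabla\Psi(\lambda_0)=X+L\chi'(u)$, with $\chi'$ applied entrywise. Strong convexity of $\Psi$ gives
$$
\|\Gamma^{1/2}(\lambda_0-\lambda_1)\|\le\|\Gamma^{-1/2}L\chi'(u)\|\le\|\chi'(u)\|.
$$
Hence $\operatorname{KL}(\mu_0\|\mu_1)\le C\sum_iEu_i^4\le Ca\operatorname{tr}A$. Since $\operatorname{tr}A=\|L\|_{\rm F}^2$, the proof is complete. ∎

### A.4. Proof of Theorem 1

We may assume that $\eta$ is smaller than a constant, since otherwise we take $\mu=G$ or $\nu=P$ and enlarge $C$. Put $\gamma=\eta^{1/15}$ and $t_0=(1+R)/\gamma$. For $y\in\mathcal Y_\delta$ and $r>0$, define
$$
f_{y,r}(x)=\operatorname{pr}(|y^\top x+\gamma w|\le r),\qquad w\sim\mathcal N(0,1).
$$
Fix a finitely supported prior $\pi$ on the pairs $(y,r)$, and let $f=\int f_{y,r}\,d\pi$. Then $0\le f\le1$.

*Step 1: moments.* Take independent draws $(y_j,r_j)$ from $\pi$ and independent standard normal $w_j$. Then
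$$
f(x)^n=\operatorname{pr}\big(|y_j^\top x/\gamma+w_j|\le r_j/\gamma\ \text{ for }j=1,\ldots,n\big).
$$
Let $n\le n_0=\lceil6t_0\rceil$. Conditionally on the draws from $\pi$, apply Theorem 2 to the matrix with rows $y_j^\top/\gamma$ and to a box. Its columns have squared norms at most $n\delta^2/\gamma^2\le7\gamma^{12}$, and its squared Frobenius norm is at most $n/\gamma^2$. Averaging over the draws gives
$$
e^{-C\gamma n}Ef(g)^n\le Ef(\xi)^n\le e^{C\gamma n}Ef(g)^n .
$$

*Step 2: exponential moments.* For $0<t\le t_0$, we have $\sum_{n>n_0}t^n/n!\le t2^{1-n_0}\le Ct\gamma$. Summing the exponential series gives
$$
Ee^{tf(\xi)}\le E\exp\{te^{C\gamma}f(g)\}+Ct\gamma\le e^{C't\gamma}Ee^{tf(g)}
$$
for another constant $C'$. The same holds with $\xi$ and $g$ exchanged, so
$$
|\log Ee^{tf(\xi)}-\log Ee^{tf(g)}|\le Ct\gamma . \tag{5}
$$

*Step 3: one prior.* Let $d\mu_t/dG\propto e^{tf}$. Its cost is continuous in $t$ and vanishes at $t=0$. Take the largest $t\in(0,t_0]$ with $\operatorname{KL}(\mu_t\|G)\le R$. Either equality holds or $t=t_0$. In both cases $\{R-\operatorname{KL}(\mu_t\|G)\}/t\le\gamma$.

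For any law $\nu$ on the cube with $\operatorname{KL}(\nu\|B)\le R$, (F1) and (5) give
$$
tE_\nu f\le R+\log Ee^{tf(g)}+Ct\gamma=R-\operatorname{KL}(\mu_t\|G)+tE_{\mu_t}f+Ct\gamma .
$$
Thus $E_\nu f\le E_{\mu_t}f+C\gamma$.

Each $f_{y,r}$ is even and log-concave. Expanding $e^{tf}$ shows that $\mu_t$ is a mixture of laws with even log-concave densities relative to $G$. By (F4), it satisfies the second inequality in Theorem 1(i).

*Step 4: all priors.* Let $\mathcal X$ consist of the laws of cost at most $R$ that satisfy that second inequality. It is convex. It is weakly compact, because sublevel sets of relative entropy are weakly compact and the slabs are closed. Apply (F5) to $(\mu,\pi)\mapsto E_\mu f-E_\nu f$. We obtain one $\mu\in\mathcal X$ with
$$
E_\mu f_{y,r}\ge E_\nu f_{y,r}-C\gamma\quad\text{for all }(y,r).
$$
Since $\operatorname{pr}(|\gamma w|>\gamma^{1/2})\le\gamma$, it follows that
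$$
\mu(|y^\top g|\le r+2\gamma^{1/2})\ge\nu(|y^\top z|\le r)-C\gamma .
$$
Steps 3 and 4 apply with $G$ and $B$ exchanged, now taking $\mathcal X$ to be all laws on the cube with divergence at most $R$ from $B$. This proves both parts with $B$ in place of $P$.

*Step 5: fixed arm sizes.* In (i), first map the design from $P$ to $B$ by Lemma 4. In (ii), map the law just obtained from $B$ to $P$. In both cases $|y^\top z'|\le|y^\top z|+|\varepsilon|$, and $E\varepsilon^2\le C\eta^{1/2}$ because $\delta^2\ge1/M$. Chebyshev's inequality gives $\operatorname{pr}(|\varepsilon|>\eta^{1/6})\le C\eta^{1/6}$. This is absorbed in $\epsilon=C\gamma^{1/2}$. ∎

### A.5. Proof of Proposition 1

Fix an even $n$ with $\log(n+1)\le cn$, and let $M=2Kn$. Form $2K$ strata of size $n$, and treat a random half of each. Since $\binom n{n/2}\ge2^n/(n+1)$, the cost is at most $2K\log(n+1)\le cM$.

For signs $\varsigma_1,\ldots,\varsigma_K$, let $y$ equal $\varsigma_kM^{-1/2}$ on stratum $2k-1$ and $-\varsigma_kM^{-1/2}$ on stratum $2k$. Then $y\in\mathcal Y_\delta$ and $y^\top z=0$ under this design. Also $y^\top g=K^{-1/2}\sum_k\varsigma_ku_k$, where $u$ is a linear function of $g$ with law $\mathcal N(0,I_K)$ under $G$.

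Suppose that $\mu(|y^\top g|\le\epsilon)\ge1-\epsilon$ for all choices of signs. For uniform random signs and fixed $u$, the Paley–Zygmund inequality shows that $(y^\top g)^2\ge\|u\|^2/(2K)$ with probability at least $1/12$. Hence $\mu(\|u\|^2\le2K\epsilon^2)\ge1-12\epsilon$. By Chernoff's bound, this event has probability at most $\exp\{-K\kappa(2\epsilon^2)\}$ under $G$. Therefore
$$
\operatorname{KL}(\mu\|G)\ge(1-12\epsilon)K\kappa(2\epsilon^2)-\log2 .
$$
For a small fixed $\epsilon$ and all large $K$, this exceeds $cM=2cnK$. ∎

### A.6. Proof of Theorem 4

Let $z$ be the output of step 3 and $z'$ the final assignment. The bound on the cost follows from Lemma 3(b), Lemma 1(e) and data processing.

Lemmas 3(a) and 1(c) give $E(\sum_iz_i)^2\le CM$. By Lemma 4, $E\phi^4\le E\phi^2\le C/M$. Since $E(y^\top U\xi)^4\le C\|y\|^4$, Cauchy–Schwarz gives $E(\phi\,y^\top U\xi)^2\le CM^{-1/2}\|y\|^2$. Combining this with Lemmas 3(a) and 4, we obtain, for centered $y$,
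$$
E(y^\top z'-y^\top U\xi)^2\le C(a^{1/2}+M^{-1/2})\|y\|^2 . \tag{6}
$$
Part (i) follows from (6) and Lemma 1(c).

For (ii), use Lemmas 3(c) and 1(e) with Markov's inequality. The event $\ell\le t$ has probability at least $1-p$ when
$$
t=\mathcal R(\Sigma)+C\{\mathcal R(\Sigma)^{1/2}+a^{1/2}\mathcal R(\Sigma)\}/p .
$$
Conditionally on this event, the law of $z$ is at most $e^tB/(1-p)$. The conditional law of $z'$ is then at most $e^tP/(1-p)$, and also at most $\nu_A/(1-p)$. ∎

### A.7. Proofs of Proposition 2 and Theorem 3

For Proposition 2, map the design from $P$ to $B$ by Lemma 4. Applying that lemma to the eigenvectors of $A$ with nonzero eigenvalues shows that $E(z^\top Az)$ increases by at most $CM^{-1/2}\operatorname{tr}A$. Now use Lemma 2 with $L=A^{1/2}$ and $x=\lambda=0$.

For Theorem 3, we may assume that $\eta$ is small; otherwise take $A=0$ or $\nu=P$. Let $\mathcal S$ be the set of positive definite $\Sigma\preceq I$ with $\mathcal R(\Sigma)\le R$ and $\max_i(\Sigma^{-1})_{ii}\le1+\eta^{2/3}$. This set is convex and compact.

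Take $\Lambda$ in the convex hull of $\{yy^\top:y\in\mathcal Y_\delta\}$. Put $t_0=(1+R)/\eta^{1/3}$ and $\Sigma_t=(I+t\Lambda)^{-1}$. Choose the largest $t\in(0,t_0]$ with $\mathcal R(\Sigma_t)\le R$. Then $\Sigma_t\in\mathcal S$ and $\{R-\mathcal R(\Sigma_t)\}/t\le\eta^{1/3}$. Proposition 2 with $A=t\Lambda$ and the equality case of (2) give
$$
E_\nu(z^\top\Lambda z)\ge\operatorname{tr}(\Lambda\Sigma_t)-C\eta^{1/3}.
$$
Applying (F5) to $(\Sigma,\Lambda)\mapsto E_\nu(z^\top\Lambda z)-\operatorname{tr}(\Lambda\Sigma)$ proves (i).

For (ii), repeat the argument with inequality (2) in place of Proposition 2. It gives $\Sigma_1\in\mathcal S$ with $y^\top\Sigma_1y\le y^\top\Sigma y+2\eta^{1/3}$ on $\mathcal Y_\delta$. Put $\Sigma_2=(1-\theta)\Sigma_1+\theta I$ with $\theta=C\eta^{1/3}$. By convexity, $\Sigma_2\in\mathcal S$ and $\mathcal R(\Sigma_2)\le(1-\theta)R$. Theorem 4(i), with $A=\Sigma_2^{-1}-I$ and $a=\eta^{2/3}$, gives the required design. ∎

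### A.8. Proofs of Theorem 5 and Remark 1

The rule in Theorem 4(ii) is within total variation distance $p$ of $\nu_A$, so it suffices to treat $\nu_A$. Write $z$ for the final assignment. By Lemma 1(b),
$$
\|U^\top y\|_\infty\le\|y\|_\infty+a^{1/2}\|y\| . \tag{7}
$$
Under Condition 1, this is $o(M^{1/2})$. Lindeberg's theorem for $y^\top U\xi$, together with (6) and Lemma 1(c), proves the normal limit.

Theorem 4(i) and $\sum_iz_i=0$ give $E(zz^\top)\preceq CI$. Put $\breve Y_i(l)=\tilde Y_{i\cdot}(l)-\bar Y(l)$. It follows that $\hat Y_l-\bar Y(l)=O_{\rm p}(M^{-1/2})$ and
$$
E\Big\{M^{-1}\sum_iz_i\breve Y_i(l)^2\Big\}^2\le CM^{-2}\sum_i\breve Y_i(l)^4\to0 .
$$
Hence $\hat S_l^2=\operatorname{var}_{\rm f}\{\tilde Y(l)\}+o_{\rm p}(1)$, and
$$
\hat S_1^2/e_1+\hat S_0^2/e_0=\|y\|^2/(e_1e_0M)+\operatorname{var}_{\rm f}\{\tilde Y(1)-\tilde Y(0)\}+o_{\rm p}(1).
$$
Up to a vector of squared norm $O_{\rm p}(1)$, we have $\hat y=y+Dz$, where $D$ is diagonal with entries $s\{e_0\breve Y_i(1)/e_1-e_1\breve Y_i(0)/e_0\}$. Since $0\preceq I-\Sigma\preceq A$,
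$$
E\{z^\top D(I-\Sigma)Dz\}\le C\sum_iD_{ii}^2A_{ii}=o(M).
$$
Cauchy–Schwarz and $I-\Sigma\preceq I$ now give $\hat y^\top(I-\Sigma)\hat y=y^\top(I-\Sigma)y+o_{\rm p}(M)$. This proves the claim about $\hat V$.

For Remark 1, let $\tilde\varepsilon_i(l)=\tilde Y_{i\cdot}(l)-\tilde\omega_i\bar Y(l)$, which is centered. The error of the Hajek estimator is
$$
\frac{\sum_iZ_i\tilde\varepsilon_i(1)}{\sum_iZ_i\tilde\omega_i}-\frac{\sum_i(1-Z_i)\tilde\varepsilon_i(0)}{\sum_i(1-Z_i)\tilde\omega_i}.
$$
Since $E(zz^\top)\preceq CI$, the numerators are $O_{\rm p}(M^{1/2})$ and the denominators are $M\{e_l+o_{\rm p}(1)\}$. Thus (1) holds for the modified outcome, up to $o_{\rm p}(M^{-1/2})$. ∎

### A.9. Proof of Corollary 2

Put $\sigma_k=\min(1,v/\lambda_k)\ge v$ and $A=\sum_k(\sigma_k^{-1}-1)x_kx_k^\top$. Then $\max_iA_{ii}\le h/v\to0$. The matrix $\Sigma=(I+A)^{-1}$ has $\mathcal R(\Sigma)=R$ and satisfies $y^\top\Sigma y\le v$ on $\mathcal E$.

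*Upper bounds.* Apply Theorem 4(ii) to $(1-\theta)\Sigma+\theta I$, whose cost is at most $(1-\theta)R$. If $\theta$ and $p$ tend to zero slowly enough, the rule has $\alpha\ge e^{-R}$ and mean squared error at most $v+o(1)$ on $\mathcal E$. By (6), (7) and Lindeberg's theorem, along any subsequence with $\|y\|_\infty\to0$ and convergent $v$, every weak limit of $y^\top z$ is a normal law with mean zero and variance at most $\lim v$. This proves both upper bounds.

*Lower bound in (i).* Put $t=\sum_k(1-\sigma_k)/v$ and $\Lambda=A/t$. Since $2\kappa(\sigma)\le(1-\sigma)/\sigma$ on $(0,1]$, we have $t\ge2R\to\infty$. Independent symmetric coefficients $\beta_k=\pm\{(\sigma_k^{-1}-1)/t\}^{1/2}$ define a prior on $\mathcal E$ with second-moment matrix $\Lambda$, and $\operatorname{tr}\Lambda\le1$. Also $\log\det(I+A)=2R+tv$. By Proposition 2, every design of cost at most $R+O(1)$ satisfies
$$
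E_\nu(z^\top\Lambda z)\ge v-o(1). \tag{8}
$$
This proves (i).

*Lower bound in (ii).* Fix a small $\epsilon>0$, and let $\nu\le e^RP$. Then $\nu(z^\top\Lambda z<v-\epsilon)\to0$. Otherwise, along a subsequence, conditioning on this event would give designs of cost at most $R+O(1)$ that violate (8).

Now draw $y\sim\mathcal N\{0,(1-\epsilon)\Lambda\}$ independently of $z$. The sum $\sum_k\beta_k^2/\lambda_k$ has mean $1-\epsilon$ and variance at most $2/(vt)\to0$. With probability tending to one, therefore, $y\in\mathcal E$ and $\|y\|_\infty\le h^{1/2}$. Given $z$, the variable $y^\top z$ is normal with variance $(1-\epsilon)z^\top\Lambda z$. Hence some such $y$ satisfies
$$
\nu(|y^\top z|>cv^{1/2})\ge2\Phi\Big[-c\Big\{\frac v{(1-\epsilon)(v-\epsilon)}\Big\}^{1/2}\Big]-o(1).
$$
Letting $\epsilon\to0$ slowly completes the proof. ∎

### A.10. Proof of Corollary 3

Under $G$, the events $|x_k^\top g|\le r$ are independent and have probability $q_0$. If they have probabilities $q_k$ under $\mu$, data processing and the chain rule give
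$$
\operatorname{KL}(\mu\|G)\ge\sum_k\operatorname{KL}(q_k\|q_0).
$$
Equality holds when each $x_k^\top g$ is reweighted independently, by one constant inside $[-r,r]$ and another outside. The Gaussian value of the problem is therefore $q$. For a fixed budget per covariate, this value is continuous in the radius near $r$ and does not depend on $K$. Since $\eta\to0$, the two parts of Theorem 1 give the result. ∎
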